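\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ps}[2]{\langle #1,#2\rangle}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\sc Necessary and sufficient conditions for the large deviations\\[2mm] principle of the Nadaraya-Watson estimator}

\vspace{1cm}
{\bf Abstract:}\ \parbox[t]{11cm}{\small
We characterize the models in which the multivariate Nadaraya-Watson estimator satisfies a pointwise large deviations principle for every bandwidth, and we identify the rate function. If the kernel takes negative values, or if the response is real, the characterization presupposes no exponential moment. For nonnegative kernels and vector responses it holds under a geometric condition, which is weaker than Cram\'er's condition and cannot be dropped. This closes the gap between the lower and upper bounds of Mokkadem, Pelletier and Thiam, and shows that their Condition (C) is always satisfied. The bounds extend to the semi-recursive estimator with regularly varying bandwidths.}
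\end{center}

\vspace{0.5cm}
\noindent{\bf AMS Subj. Classification:} 62G08, 60F10\\
{\bf Key words and phrases:} Kernel regression; Higher order kernels; Large deviations principle; Heavy tails

\section{Introduction}

Consider independent copies $(X_i,Y_i)$, $i\ge1$, of a random vector $(X,Y)$ of $\R^d\times\R^q$ which has a density $f$ and satisfies $\E\|Y\|<\infty$. Write $g(t)=\int f(t,y)dy$ for the density of $X$ and $r(t)=\E(Y|X=t)$ for the regression function. This paper determines when the kernel estimator of $r$ at a point $x$ obeys a large deviations principle.

A rate function is a lower semicontinuous map $R:\R^q\to[0,\infty]$. Random vectors $Z_n$ satisfy the large deviations principle (LDP) with speed $\nu_n\to\infty$ and rate function $R$ when
\[
\liminf_{n}\nu_n^{-1}\log\PP[Z_n\in U]\ge-\inf_UR,\qquad
\limsup_{n}\nu_n^{-1}\log\PP[Z_n\in V]\le-\inf_VR
\]
for all open $U$ and all closed $V$.

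Given a kernel $K$, the Nadaraya-Watson estimator is
\[
r_n(x)=\frac{\sum_{i=1}^nY_iK((x-X_i)/h_n)}{\sum_{i=1}^nK((x-X_i)/h_n)},
\]
with $r_n(x)=0$ when the denominator vanishes. We call the bandwidth $(h_n)$ \emph{admissible} if $h_n\to0$ and $nh_n^d\to\infty$. For $d=q=1$, the large deviations of $r_n$ were studied by Louani \cite{Lou} and Joutard \cite{Jou}. Later work treats real responses with functional covariates (Cherfi \cite{Che}, Louani and Ould Maouloud \cite{LOM}) and stochastic approximation estimators (Slaoui \cite{Sla}). To our knowledge, the best multivariate result is Theorem 1 of Mokkadem, Pelletier and Thiam \cite{MPT}. For every admissible bandwidth, it gives a lower bound with a function $J^*$ and an upper bound with a function $J\le J^*$. It has three limitations.
\begin{itemize}
\item The two bounds are shown to agree only in particular cases, mainly for nonnegative kernels whose support has infinite measure.
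\item It assumes a Condition (C) on the rate function. For kernels taking negative values, such as those of order larger than two, this condition is checked only for symmetric models and for kernels with values in $\{-1,0,1\}$.
\item Its Assumption (A2) requires $t\mapsto\int e^{\ps uy}f(t,y)dy$ to be bounded, and continuous at $x$, for \emph{every} $u\in\R^q$. This already excludes Laplace noise.
\end{itemize}

Our first aim is to replace these hypotheses by necessary and sufficient ones. We work under a regularity assumption which, for the usual kernels, holds at almost every $x$ whatever $f$ is. Suppose that $K$ takes negative values, or that $q=1$, or that $f(x,\cdot)$ satisfies Cram\'er's condition. We prove that an LDP holds for every admissible bandwidth \emph{if and only if} two conditions, (U) and (S), are met. Condition (U) asks that the relevant exponential moments of $f(x,\cdot)$, if there are any, do not blow up near $x$. Condition (S) is a semicontinuity of the convex support of $Y$, and matters only for nonnegative kernels whose support has finite measure. The rate function is equal to
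\[
J(s)=\sup_{u\in\R^q}\int_{\R^d\times\R^q}\left(1-e^{\ps u{y-s}K(z)}\right)f(x,y)\,dz\,dy
\]
on an explicit closed set, and to $+\infty$ elsewhere. It may differ from both functions of \cite{MPT}. It also turns out that the hypotheses of \cite{MPT} do not always imply an LDP.

As in \cite{MPT}, the lower bound goes through the pair formed by the numerator and the denominator. The G\"artner-Ellis theorem no longer applies directly, and we use the truncation familiar from the proof of Cram\'er's theorem \cite{DZ}. For the upper bound we extend to $\R^q$ the reduction to half-lines of \cite{Lou,Jou}, by means of finite coverings by half-spaces. Such coverings are a classical tool for sample means; see Slaby \cite{Slb} and Dinwoodie \cite{Din} for the scope of the upper bound in that setting. For sums with deterministic weights, LDPs under Cram\'er's condition are due to Najim \cite{Naj} and Vysotsky \cite{Vys}. Necessity is obtained by comparing bandwidths for which $nh_n^d$ grows very slowly with bandwidths which decrease very slowly.

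Our second aim is to carry the bounds over to the semi-recursive estimator
\[
\tilde r_n(x)=\frac{\sum_{i=1}^nh_i^{-d}Y_iK((x-X_i)/h_i)}{\sum_{i=1}^nh_i^{-d}K((x-X_i)/h_i)},
\]
with the same convention. Theorem 3 of \cite{MPT} is restricted to $h_n=cn^{-a}$; we allow regularly varying bandwidths.

Section 2 contains the statements and Section 3 the proofs.

\section{Assumptions and Main Results}

The point $x$ is fixed throughout. Our notation is as follows.
\begin{itemize}
\item $\lambda$ denotes Lebesgue measure, $\R^*=\R\setminus\{0\}$, and $\mu(dy)=f(x,y)dy$.
\item $f_\varphi(t)=\int\varphi(y)f(t,y)dy$ and $M_t(u)=\int e^{\ps uy}f(t,y)dy\in[0,\infty]$.
\item $K$ is \emph{signed} if $\lambda(K<0)>0$, and \emph{nonnegative} otherwise. It is \emph{narrow} if it is nonnegative and $\lambda(K>0)<\infty$.
\item $L$ is the indicator of $\{K>0\}$ if $K$ is narrow, and $L=|K|$ otherwise.
\end{itemize}

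\subsection{Large deviations principle for the Nadaraya-Watson estimator}

We make two standing assumptions.
\begin{description}
\item (H1) $K$ is bounded and integrable, and $\int K(z)dz=1$.
\item (H2) $g(x)>0$, $\int(1+\|y\|)\mu(dy)<\infty$, and
\[
\lim_{h\to0}\int_{\R^d}L(z)\,|f_\varphi(x-hz)-f_\varphi(x)|\,dz=0
\]
for $\varphi=1$, for $\varphi=\|\cdot\|$, and for every continuous $\varphi$ with compact support.
\end{description}

\paragraph{Comments}
\begin{itemize}
\item By dominated convergence, (H2) holds if $g(x)>0$ and these functions $f_\varphi$ are bounded and continuous at $x$. By the continuity theorem for Laplace transforms, this is so under (A2) when $g(x)>0$. (When $g(x)=0$, both bounds of \cite{MPT} are trivial.)
\item Suppose that $L$ is dominated by an integrable nonincreasing function of $\|z\|$, as for Gaussian or compactly supported kernels. Then (H2) holds for almost every $x$ such that $g(x)>0$, with no condition on $f$. Indeed $f_\varphi$ is integrable, and the limit holds at each of its Lebesgue points (\cite[Ch.~I, Theorem 1.25]{SW}, applied to $|f_\varphi-f_\varphi(x)|-|f_\varphi(x)|$). By uniform approximation, countably many $\varphi$ suffice.
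\end{itemize}

We now define the rate function. For $w=(u,v)\in\R^q\times\R$ and $h>0$, set
\begin{eqnarray*}
\Psi(w)&=&\int_{\R^d\times\R^q}\left(e^{(\ps uy+v)K(z)}-1\right)f(x,y)\,dz\,dy,\\
\Psi_h(w)&=&h^{-d}\,\E\left[e^{(\ps uY+v)K((x-X)/h)}-1\right].
\end{eqnarray*}
Both take their values in $(-\infty,\infty]$. Let $I=\Psi^*$ be the Fenchel-Legendre transform of $\Psi$, and put
\[
J(s)=-\inf_{u\in\R^q}\Psi(u,-\ps us),\qquad \kappa=-\inf_{v\in\R}\Psi(0,v).
\]
Let $C$ be the closed convex hull of the support of $\mu$ if $K$ is narrow, and let $C=\R^q$ otherwise. Our rate function is
\[
\bar J(s)=\begin{cases}J(s)&\text{if }s\in C\cup\{0\},\\ +\infty&\text{otherwise.}\end{cases}
\]
The bounds of \cite{MPT} involve $\inf_{t\in\R}I(st,t)$ and $J^*(s)=\inf_{t\ne0}I(st,t)$, and Condition (C) is the equality $\inf_sI(s,0)=I(0,0)$.

\begin{prop}\label{pJ}
Assume (H1) and (H2).
\begin{description}
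\item (i) $\inf_sI(s,0)=I(0,0)=\kappa>0$. Thus Condition (C) always holds.
\item (ii) $J$ is continuous from $\R^q$ to $[0,\kappa]$, and $J(s)=\min_{t\in\R}I(st,t)$.
\item (iii) If $K$ is signed, then $J(s)<\kappa<\infty$ for all $s$.
\item (iv) If $K$ is nonnegative, then $\kappa=g(x)\lambda(K>0)$. Outside $C$, $J=\kappa$ and $J^*=\infty$.
\end{description}
In particular $\bar J$ is a rate function and $J\le\bar J\le J^*$.
\end{prop}

Our conditions involve the sets
\begin{gather*}
\cD=\{u:\Psi(u,0)<\infty\},\qquad \cK=\{\tau u:\tau\ge0,\ u\in\cD\},\\
\cU=\{u:\text{ for some }v,\ \tau\mapsto\Psi(\tau u,\tau v)\text{ is nonincreasing on }[0,1]\}\subset\cD,
\end{gather*}
which depend only on $K$ and $f(x,\cdot)$. Let also $C_h$ be the closed convex hull of the support of the law of $Y$ given $K((x-X)/h)\neq0$.
\begin{description}
\item (U) $\limsup_{h\to0}\Psi_h(\theta u,0)<\infty$ for all $u\in\cU$ and $\theta\in(0,1)$.
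\item (S) Every open set containing $C$ contains $C_h$ for all small $h$.
\item (P) The convex cone $\cK$ is finitely generated.
\end{description}
Condition (S) is empty when $C=\R^q$, in particular when $K$ is not narrow. The next proposition helps to check the other two.

\begin{prop}\label{pU}
Assume (H1) and (H2).
\begin{description}
\item (i) If $K$ is signed, then $\cU$ is bounded and $\cK$ is a linear subspace.
\item (ii) If $K$ is nonnegative, then $\theta\cD\subset\cU$ for all $\theta\in(0,1)$, so that $\cU$ can be replaced by $\cD$ in (U). Moreover $\cK=\{u:M_x(\epsilon u)<\infty\text{ for some }\epsilon>0\}$.
\item (iii) Suppose that
\begin{equation}\label{suff}
\sup_tM_t(\theta u)<\infty\quad\text{whenever } M_x(u)<\infty\text{ and }0<\theta<1.
\end{equation}
Then $\sup_{h>0}\Psi_h(\theta u,0)<\infty$ for all $u\in\cD$ and $\theta\in(0,1)$. In particular (U) holds.
\end{description}
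\end{prop}

\paragraph{Example 1: Signed kernel.} Condition (P) holds for all $f$ and $q$, by Proposition \ref{pU}(i).
\paragraph{Example 2: Real response.} If $q=1$, (P) holds for all $f$ and $K$, since $\cK$ is $\{0\}$, a half-line or $\R$.
\paragraph{Example 3: Nonnegative kernel and vector response.} Condition (P) holds if $M_x$ is finite near $0$ (Cram\'er's condition), since then $\cK=\R^q$. It also holds if, given $X=x$, the coordinates of $Y$ are independent and lognormal or Pareto, since then $\cK$ is an orthant. It fails if $Y$ given $X=x$ is distributed as $(T,T^2)+N$, where $T$ is a Student variable with three degrees of freedom and $N$ an independent standard Gaussian vector. In that case $\cK=\{u_2<0\}\cup\{0\}$.

\medskip
Here is the main result.

\begin{theo}\label{t1}{\bf(Criterion for the pointwise LDP)}\\
Assume (H1), (H2) and (P). The following statements are equivalent.
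\begin{description}
\item (a) For every admissible bandwidth, $(r_n(x))$ satisfies an LDP with speed $(nh_n^d)$ and some rate function, possibly depending on the bandwidth.
\item (b) Conditions (U) and (S) hold.
\end{description}
In that case, the rate function is $\bar J$ for every admissible bandwidth.
\end{theo}

Theorem \ref{t1} is a consequence of the first three parts of the next theorem, which separates the roles of the conditions.

\begin{theo}\label{t2}{\bf(Bounds in the general case)}\\
Assume (H1) and (H2).
\begin{description}
\item (i) For every admissible bandwidth and every open set $U$,
\[
\liminf_n\frac1{nh_n^d}\log\PP[r_n(x)\in U]\ge-\inf_U\bar J.
\]
\item (ii) Under (U), for every admissible bandwidth,
\[
\limsup_n\frac1{nh_n^d}\log\PP[r_n(x)\in V]\le-\inf_VJ
\]
for every closed set $V$ with bounded boundary, and for every closed set $V$ if (P) holds. If (S) also holds, $J$ can be replaced by $\bar J$.
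\item (iii) Statement (a) implies (U) and (S).
\item (iv) If (P) fails, there is a model with the same $f(x,\cdot)$, satisfying (H2) and (U), in which $(r_n(x))$ satisfies no LDP with speed $(nh_n^d)$ for $h_n=n^{-1/(2d)}$.
\end{description}
\end{theo}

Under (A2) we have $\cK=\R^q$ and \eqref{suff} holds. Hence Theorem \ref{t2} contains Theorem 1 of \cite{MPT}, and in the setting of that paper the answer is as follows.

\begin{cor}\label{c1}
Assume (H1), (A2) and $g(x)>0$. If $K$ is not narrow, $(r_n(x))$ satisfies the LDP with speed $(nh_n^d)$ and rate function $J$ for every admissible bandwidth. If $K$ is narrow, statement (a) is equivalent to (S), and the rate function is then $\bar J$.
\end{cor}

Consider next the model $Y=r(X)+\varepsilon$, where $\varepsilon$ is centered, has a density and is independent of $X$. Suppose that $r$ and $g$ are bounded and continuous at $x$, with $g(x)>0$. Then $f_\varphi(t)=g(t)\E\varphi(r(t)+\varepsilon)$ and $M_t(u)=g(t)e^{\ps u{r(t)}}\E e^{\ps u\varepsilon}$, which gives (H2) and \eqref{suff}. If $K$ is narrow with compact support, $C_h$ lies within distance $o(1)$ of $C$, which gives (S) when $q=1$. We obtain:

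\begin{cor}
In this model, whatever the tails of $\varepsilon$, $(r_n(x))$ satisfies the LDP with speed $(nh_n^d)$ and rate function $\bar J$ for every admissible bandwidth, in each of the following cases:
\begin{itemize}
\item $K$ is signed and $q$ is arbitrary;
\item $q=1$, and $K$ is compactly supported or is not narrow.
\end{itemize}
\end{cor}

\paragraph{Comments.}
\begin{description}
\item 1) Neither (S) nor (U) is automatic. Take $q=1$, $K$ narrow, and $g$ bounded, continuous and positive. Let $Y$ given $X=t$ have law $(1-\pi(t))P_0+\pi(t)P_1$, where $\pi(t)=\min(\|t-x\|,1)$. If $P_0$ is uniform on $[0,1]$ and $P_1$ is Gaussian, then (A2) and (C) hold but (S) fails, so for some bandwidth there is no LDP. If $P_0$ is Gaussian and $P_1$ is an integrable Student law, then (S) holds but (U) fails.
\item 2) If $C=\R^q$ and (U) holds, Theorem \ref{t2} and the continuity of $J$ give, even without (P),
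\[
\lim_n\frac1{nh_n^d}\log\PP\left[\|r_n(x)-r(x)\|\ge\delta\right]=-\inf_{\|s-r(x)\|\ge\delta}J(s),\qquad\delta>0.
\]
\item 3) Two questions are not settled here. Necessity refers to the family of all admissible bandwidths; for one given bandwidth we prove only sufficiency. Also, when (P) fails (which requires a nonnegative kernel, $q\geq2$ and the failure of Cram\'er's condition), we give no criterion for the upper bound on closed sets with unbounded boundary.
\end{description}

\subsection{Large deviations principle for the semi-recursive estimator}

For $0<a<1/d$, set
\[
\tilde\Psi_a(w)=\int_0^1t^{-ad}\,\Psi(t^{ad}w)\,dt,\qquad \tilde J_a(s)=-\inf_u\tilde\Psi_a(u,-\ps us).
\]
Since $\tilde r_n$ uses all of $h_1,\dots,h_n$, we replace (U) by the following condition, which is again implied by \eqref{suff}.
\begin{description}
\item (U$'$) $\sup_i\Psi_{h_i}(\theta u,0)<\infty$ for all $u\in\cD$ and $\theta\in(0,1)$.
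\end{description}

\begin{theo}\label{t3}{\bf(Semi-recursive estimator)}\\
Let $(h_n)$ vary regularly with exponent $-a$, $0<a<1/d$, and assume (H1), (H2), (P) and (U$'$). Then, for $U$ open and $V$ closed,
\[
\liminf_n\frac{\log\PP[\tilde r_n(x)\in U]}{nh_n^d}\ge-\inf_{U\cap C}\tilde J_a,\qquad
\limsup_n\frac{\log\PP[\tilde r_n(x)\in V]}{nh_n^d}\le-\inf_V\tilde J_a.
\]
In particular, the LDP holds with rate function $\tilde J_a$ whenever $C=\R^q$.
\end{theo}

\section{Proofs}

Assumptions (H1) and (H2) are in force. Let $\sigma$ be the image under $K$ of Lebesgue measure on $\{K\ne0\}$. It is carried by a bounded subset of $\R^*$, and
\begin{equation}\label{sig}
\int|k|\,\sigma(dk)<\infty,\qquad\int k\,\sigma(dk)=1.
\end{equation}
Let $\Pi_h$ be $h^{-d}$ times the law of $(K((x-X)/h),Y)$, restricted to $\R^*\times\R^q$. Let $\rho$ and $\rho_h$ be the images of $\sigma\otimes\mu$ and $\Pi_h$ under $(k,y)\mapsto\xi=(ky,k)$. Then
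\[
\Psi(w)=\int(e^{\ps w\xi}-1)\,d\rho,\qquad\Psi_h(w)=\int(e^{\ps w\xi}-1)\,d\rho_h.
\]
Let $\Psi'$ be defined in the same way from a measure $\rho'$ such that $\int\|\xi\|d\rho'\le c$ and $|\xi_{q+1}|\le c$ almost everywhere. From $|e^{b+b'}-1|\le e^{|b'|}(|e^b-1|+|b'|)$ and $|e^b-1|\le e^b-1+2|b|$ we get
\begin{equation}\label{shift}
\int|e^{\ps{(u,v')}\xi}-1|\,d\rho'\le e^{c|v-v'|}\left(\Psi'(u,v)+2c\|(u,v)\|+c|v-v'|\right).
\end{equation}
In particular, the domain of $\Psi$ is $\cD\times\R$. For $w=(u,v)$ and $T>0$, put
\[
H_w=\{s\in\R^q:\ps us+v\ge0\},\qquad\Theta(w)=\inf_{\tau\ge0}\Psi(\tau w),\qquad F_{w,T}(\xi)=e^{\min(\ps w\xi,T)}-1.
\]
We begin with two deterministic statements.

\begin{prop}\label{pPsi}{\bf(Properties of \boldmath$\Psi$ and coverings by half-spaces)}
\begin{description}
\item (i) $\Psi$ is convex and lower semicontinuous, and
\begin{equation}\label{jensen}
\Psi(u,v)\ge\Psi(0,\ps u{r(x)}+v)\ge g(x)(\ps u{r(x)}+v).
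\end{equation}
The first inequality is strict if $u\ne0$.
\item (ii) $J\ge-\Psi(w)$ on $H_w$. If $J(s)>\alpha$, then $s$ is interior to some $H_w$ with $\Psi(w)<-\alpha$.
\item (iii) $\Theta$ is lower semicontinuous on $\R^{q+1}\setminus\{0\}$.
\item (iv) Let $V$ be closed and $0<\alpha<\inf_VJ$. If $V$ has a bounded boundary, or if (P) holds, then $V$ is covered by finitely many sets $H_w$ with $\Psi(w)<-\alpha$.
\end{description}
\end{prop}

\begin{prop}\label{pcone}{\bf(Cones that are not finitely generated)}\\
If (P) fails, there are unit vectors $e_j$, $j\geq 1$, with the following two properties. For each $j$, $\ps u{e_j}>0$ for some $u\in\cK$. For each $u\in\cK$, $\ps u{e_j}\le0$ for all large $j$.
\end{prop}

Let $\mathcal F$ be the set of continuous functions $F$ on $\R^{q+1}$ such that $|F(\xi)|\le c\|\xi\|$ for some $c$. It contains every $F_{w,T}$.

\begin{lem}\label{lconv}{\bf(Convergence of \boldmath$\rho_h$)}\\
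As $h\to0$, $\|\xi\|\rho_h(d\xi)$ converges weakly to $\|\xi\|\rho(d\xi)$ on $\R^{q+1}\setminus\{0\}$. Equivalently, $\int Fd\rho_h\to\int Fd\rho$ for all $F\in\mathcal F$.
\end{lem}

To treat both estimators at once, consider for each $n$ independent vectors $\xi_{n,1},\dots,\xi_{n,n}$ of $\R^{q+1}$, whose last coordinates are bounded by a constant, and a speed $(\nu_n)$ such that
\begin{equation}\label{array}
\max_{i\le n}\E\|\xi_{n,i}\|\to0,\qquad\frac1{\nu_n}\sum_{i=1}^n\E F(\xi_{n,i})\to\int F\,d\rho\quad\text{for all }F\in\mathcal F.
\end{equation}
Write $S_n=\sum_i\xi_{n,i}=(A_n,G_n)\in\R^q\times\R$ and $Z_n=A_n/G_n$, with $Z_n=0$ if $G_n=0$. Put $\Psi^{(n)}(w)=\nu_n^{-1}\sum_i\E[e^{\ps w{\xi_{n,i}}}-1]$.

\begin{lem}\label{llow}{\bf(Lower bound)}\\
Under \eqref{array}, $\liminf_n\nu_n^{-1}\log\PP[Z_n\in U]\ge-\inf_{U\cap C}J$ for every open set $U$.
\end{lem}

\begin{lem}\label{lup}{\bf(Upper bound for half-spaces)}\\
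Under \eqref{array},
\begin{equation}\label{den}
\limsup_n\nu_n^{-1}\log\PP[G_n\le0]\le-\kappa.
\end{equation}
If moreover $\limsup_n\Psi^{(n)}(\theta u,0)<\infty$ for all $u\in\cU$ and $\theta\in(0,1)$, then, for every $w$,
\[
\limsup_n\nu_n^{-1}\log\PP[Z_n\in H_w]\le\Psi(w).
\]
\end{lem}

The lemmas are proved in Section 3.1 and the theorems in Sections 3.2 and 3.3. The four propositions are proved in Sections 3.4 and 3.5, which use nothing from Sections 3.1--3.3. In Propositions \ref{pJ} and \ref{pPsi} and in Lemmas \ref{llow} and \ref{lup}, the kernel enters only through $\sigma$. These results hold for every measure $\sigma$ on a bounded subset of $\R^*$ satisfying \eqref{sig}.

\subsection{Proof of Lemmas \ref{lconv}, \ref{llow} and \ref{lup}}

\subsubsection{Proof of Lemma \ref{lconv}}
We have $\int\psi(k)\varphi(y)d\Pi_h=\int_{K\neq0}\psi(K(z))f_\varphi(x-hz)dz$. If $|\psi(k)|\le c|k|$ and $\varphi$ is as in (H2), this tends to $\int\psi\,d\sigma\int\varphi\,d\mu$. Hence the finite measures $|k|(1+\|y\|)\Pi_h$ on $\R^*\times\R^q$ converge to $|k|(1+\|y\|)\,\sigma\otimes\mu$ vaguely and in total mass, and therefore weakly. It remains to multiply by the bounded continuous function $\|(y,1)\|/(1+\|y\|)$ and to take images under $(k,y)\mapsto\xi$. $\blacksquare$

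\subsubsection{Proof of Lemma \ref{llow}}
We first show that, for every open set $O\subset\R^{q+1}$,
\begin{equation}\label{pair}
\liminf_n\nu_n^{-1}\log\PP[S_n/\nu_n\in O]\ge-\inf_OI.
\end{equation}
Let $\chi_T(\xi)=\min(1,(T+1-\|\xi\|)^+)$. The function $\xi\mapsto\chi_T(\xi)e^{\ps w\xi}-1$ belongs to $\mathcal F$. By independence, \eqref{array} and $\log(1+b)=b+O(b^2)$,
\[
\frac1{\nu_n}\log\E\Big[e^{\ps w{S_n}}\prod_i\chi_T(\xi_{n,i})\Big]\longrightarrow\Phi_T(w):=\int\left(\chi_T(\xi)e^{\ps w\xi}-1\right)d\rho.
\]
The limit is finite and differentiable on $\R^{q+1}$. Let $Q_n$ be the probability whose density is proportional to $\prod_i\chi_T(\xi_{n,i})$. The normalizing constant is $\exp(\nu_n\Phi_T(0)+o(\nu_n))$. By the G\"artner-Ellis theorem \cite[Theorem 2.3.6]{DZ}, $S_n/\nu_n$ satisfies under $Q_n$ the LDP with rate function $\Phi_T^*+\Phi_T(0)$. Since $\chi_T\le1$, this gives \eqref{pair} with $\Phi_T^*$ in place of $I$.

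As $T\uparrow\infty$, $\Phi_T$ increases to $\Psi$. So $\Phi_T^*$ decreases to a convex function $I_\infty\ge0$, and $I_\infty^*=\sup_T\Phi_T=\Psi$. Thus $I=I_\infty^{**}$ is the lower semicontinuous envelope of $I_\infty$ \cite[Theorem 12.2]{Roc}. The two functions have the same infimum on open sets, and \eqref{pair} follows.

Apply \eqref{pair} to the open set $O=\{(st,t):s\in U,\ t\ne0\}$. It remains to check that $\inf_OI\le J(s)$ for each $s\in U\cap C$ with $J(s)<\infty$.

If $J(s)<\kappa=I(0,0)$, the minimum in Proposition \ref{pJ}(ii) is attained at some $t\neq0$, and we are done.

Otherwise $J(s)=\kappa<\infty$. By Proposition \ref{pJ}, $K$ is then narrow and $\sigma\otimes\mu$ has mass $\kappa$. Since $s\in C$, the set $U$ contains a convex combination of points of the support of $\mu$. Combining the indicators of small balls around these points, we find $\ell:\R^q\to[0,1]$ such that $t=\int\ell\,d\mu>0$ and $s'=t^{-1}\int y\ell(y)\mu(dy)\in U$. For every real $b$,
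\[
\ell(y)b-(e^b-1)\le(1-\ell(y))(1-e^b)\le1.
\]
Take $b=k(\ps uy+v)$ and integrate with respect to $\sigma\otimes\mu$. This gives $\ps u{s't}+vt-\Psi(u,v)\le\kappa$ for all $(u,v)$, that is, $I(s't,t)\le\kappa$. $\blacksquare$

\subsubsection{Proof of Lemma \ref{lup}}
Markov's inequality and $1+b\le e^b$ give
\begin{equation}\label{markov}
\PP[\ps w{S_n}\ge0]\le\exp\left(\nu_n\Psi^{(n)}(\theta w)\right),\qquad\theta\geq0.
\end{equation}
As the last coordinates are bounded, \eqref{array} gives $\Psi^{(n)}(0,v)\to\Psi(0,v)$. By \eqref{jensen}, $\inf_{v\le0}\Psi(0,v)=-\kappa$. So \eqref{den} follows from \eqref{markov} with $w=(0,-1)$.

For the second claim we may assume $\Psi(w)<0$. The function $\tau\mapsto\Psi(\tau w)$ is finite, convex and lower semicontinuous on $[0,1]$, hence continuous. Replacing $w$ by $\tau w$, where $\tau>0$ is a minimizer, does not change $H_w$ and does not increase $\Psi(w)$. We may therefore assume that this function is nonincreasing, so that $u\in\cU$.

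Let $0<\theta<\theta'<1$. By the hypothesis and \eqref{shift}, $\nu_n^{-1}\sum_i\E|e^{\theta'\ps w{\xi_{n,i}}}-1|$ is bounded for large $n$. Moreover
\[
e^{\theta\ps w\xi}-1\le F_{\theta w,T}(\xi)+\epsilon_T\,|e^{\theta'\ps w\xi}-1|,\qquad\epsilon_T=\sup_{b>T/\theta}\frac{e^{\theta b}}{e^{\theta'b}-1}.
\]
Letting $n\to\infty$ and then $T\to\infty$, so that $\epsilon_T\to0$, we get $\limsup_n\Psi^{(n)}(\theta w)\le\Psi(\theta w)$. Finally,
\begin{equation}\label{same}
\text{the events }\{Z_n\in H_w\}\text{ and }\{\ps w{S_n}\ge0\}\text{ coincide on }\{G_n>0\}.
\end{equation}
By \eqref{markov} and \eqref{den}, the upper limit in the lemma is at most $\max(\Psi(\theta w),-\kappa)=\Psi(\theta w)$. Let $\theta\uparrow1$. $\blacksquare$

\subsection{Proof of Theorems \ref{t1} and \ref{t2}}

Only Theorem \ref{t2} needs a proof. Take $\xi_{n,i}=K((x-X_i)/h_n)(Y_i,1)$ and $\nu_n=nh_n^d$. Then $Z_n=r_n(x)$ and $\Psi^{(n)}=\Psi_{h_n}$, and \eqref{array} holds for every admissible bandwidth by Lemma \ref{lconv}. If $K$ is narrow, (H2) also shows that
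\begin{equation}\label{marg}
\text{the second marginal of $\Pi_h$ converges weakly to $\lambda(K>0)\,\mu$.}
\end{equation}
In that case the total mass $|\Pi_h|$ tends to $\kappa$.

\subsubsection{Proof of Parts (i) and (ii)}
Part (i) follows from Lemma \ref{llow}, except for the contribution of the point $0$ when $0\notin C$. In that case $K$ is narrow, $J(0)=\kappa$, and
\[
\PP[r_n(x)=0]\ge(1-h_n^d|\Pi_{h_n}|)^n=e^{-\nu_n(\kappa+o(1))}.
\]

The upper bound with $J$ follows from Lemma \ref{lup} and Proposition \ref{pPsi}(iv). Now assume (S). If $V$ meets $C\cup\{0\}$, then $\inf_VJ=\inf_V\bar J$, because $J\le\kappa$ with equality outside $C$. If $V$ is nonempty and does not meet $C\cup\{0\}$, then $K$ is narrow, so $r_n(x)\in C_{h_n}\cup\{0\}$ almost surely. By (S), $\PP[r_n(x)\in V]=0$ for large $n$. $\blacksquare$

\subsubsection{Proof of Part (iii)}
Assume (a). Given two admissible bandwidths, form a third one which equals the first for even $n$ and the second for odd $n$. An LDP passes to subsequences, and its rate function is unique \cite[Lemma 4.1.4]{DZ}. Hence all admissible bandwidths have the same rate function $R$.

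Call \emph{scheme} a sequence $(n_j,\eta_j)$ with $n_j$ strictly increasing, $\eta_j\to0$ and $n_j\eta_j^d\to\infty$. Setting $h_{n_j}=\eta_j$, and $h_n=n^{-1/(2d)}$ for the other $n$, gives an admissible bandwidth. So the LDP with rate function $R$ and the bound \eqref{den} hold along every scheme.

\paragraph{Step 1: $R\ge\bar J$.}
Let $0<\alpha<J(s)$. Choose $w$ such that $\Psi(w)<-\alpha$ and $s$ is interior to $H_w$. Fix an integer $j$ and use the bandwidth $h=(j/n)^{1/d}$. Distinguishing whether or not some $\ps w{\xi_{n,i}}$ exceeds $T$, we get
\[
\PP[\ps w{S_n}\ge0]\le\frac{j\|w\|}T\int\|\xi\|\,d\rho_h+\exp\Big(j\int F_{w,T}\,d\rho_h\Big).
\]
Let $n\to\infty$ and then $T\to\infty$. By Lemma \ref{lconv}, the upper limit of the left side is at most $e^{j\Psi(w)}<e^{-j\alpha}$. Choosing each $n_j$ large enough, we obtain a scheme with $n_j\eta_j^d=j$ along which this probability is at most $e^{-j\alpha}$. By \eqref{same}, \eqref{den} and $\alpha<\kappa$,
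\[
\limsup_jj^{-1}\log\PP[r_{n_j}(x)\in H_w]\le-\alpha.
\]
The lower bound of the LDP gives $R(s)\ge\alpha$. Thus $R\ge J$.

Now let $s\notin C\cup\{0\}$, so that $K$ is narrow. Let $H$ be a closed half-space, disjoint from $C$, with $s$ in its interior. If $r_n(x)\in H\setminus\{0\}$, some $Y_i$ with positive weight lies in $H$. For $h=(j/n)^{1/d}$ this has probability at most $j\,\Pi_h(\R^*\times H)$, which tends to $0$ as $n\to\infty$ by \eqref{marg}. Along a suitable scheme with $n_j\eta_j^d=j$, it is at most $e^{-j^2}$. Hence $R(s)=\infty$.

\paragraph{Step 2: (U) holds.}
Suppose not. Then there are $w=(u,v)$ with $u\ne0$, $\theta\in(0,1)$ and $\eta_j\to0$ such that $\psi(\tau)=\Psi(\tau w)$ is nonincreasing on $[0,1]$ and $\Psi_{\eta_j}(\theta u,0)\to\infty$. Since $\psi$ is strictly convex, $\psi(\theta)>\psi(1)$. By \eqref{shift}, $\Psi_{\eta_j}(\theta w)\to\infty$. So for large $j$, by convexity,
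\[
m_j:=\inf_{\tau\ge0}\Psi_{\eta_j}(\tau w)=\inf_{0\le\tau\le\theta}\Psi_{\eta_j}(\tau w)\le0.
\]
Suppose that $\tau_j\to\tau\in[0,\theta]$ along a subsequence. We have $|F_{\tau_jw,T}-F_{\tau w,T}|\le e^T|\tau_j-\tau|\,\|w\|\,\|\xi\|$, so Lemma \ref{lconv} gives
\[
\liminf_j\Psi_{\eta_j}(\tau_jw)\ge\sup_T\int F_{\tau w,T}\,d\rho=\psi(\tau)\ge\psi(\theta).
\]
By compactness, $\liminf_jm_j\ge\psi(\theta)$.

We use Chernoff's theorem \cite[Theorem 3.1]{Bah}: for arbitrary i.i.d.\ real variables $\zeta_i$,
\[
\lim_n\PP[\zeta_1+\dots+\zeta_n\ge0]^{1/n}=\inf_{\tau\ge0}\E e^{\tau\zeta_1}.
\]
With the bandwidth frozen at $\eta_j$, it gives
\[
\lim_n\frac1{n\eta_j^d}\log\PP[\ps w{S_n}\ge0]=\eta_j^{-d}\log(1+\eta_j^dm_j),
\]
and the right side is $m_j+o(1)$ as $j\to\infty$. Choosing each $n_j$ large enough, we obtain a scheme for which
\[
\liminf_j\frac1{n_j\eta_j^d}\log\PP[\ps w{S_{n_j}}\ge0]\ge\psi(\theta).
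\]
On the other hand, $R\ge J\ge-\psi(1)$ on $H_w$, by Step 1 and Proposition \ref{pPsi}(ii). By the upper bound of the LDP, \eqref{same} and \eqref{den}, the left side is at most $\max(\psi(1),-\kappa)=\psi(1)$. This is a contradiction.

\paragraph{Step 3: (S) holds.}
Suppose not. Then $K$ is narrow, and there are an open set $O\supset C$, a sequence $\eta_j\to0$ and points $s_j\in C_{\eta_j}\setminus O$.

We first arrange that the closure of $\{s_j\}$ is disjoint from $C\cup\{0\}$. If no subsequence tends to $0$, it suffices to discard finitely many terms. Otherwise we may assume that $s_j\to0$, so that $0\notin C$. The point $\bar s_j=\int ky\,d\Pi_{\eta_j}/\int k\,d\Pi_{\eta_j}$ lies in $C_{\eta_j}$ and tends to $r(x)\in C$. For a small $\tau>0$, the points $(1-\tau)s_j+\tau\bar s_j\in C_{\eta_j}$ tend to $\tau r(x)\notin C\cup\{0\}$. We use them, for large $j$, in place of the $s_j$.

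There is thus an open set $U$ containing all the $s_j$ whose closure is disjoint from $C\cup\{0\}$. Fix $j$. The projection of the support of $\Pi_{\eta_j}$ is dense in the support of its second marginal. Hence $U$ contains a convex combination of points $y_l$ such that $(k_l,y_l)$ is in the support of $\Pi_{\eta_j}$ for some $k_l>0$. Repeating each point a suitable number of times, we obtain points $(k_1,y_1),\dots,(k_m,y_m)$ of this support with $\sum k_ly_l/\sum k_l\in U$.

With some probability $c_j>0$, the first $m$ observations fall so close to these points that their weighted mean is in $U$. Requiring all other weights to vanish, we get for the bandwidth $\eta_j$ and all $n\ge m$
\[
\PP[r_n(x)\in U]\ge c_j(1-\eta_j^d|\Pi_{\eta_j}|)^n.
\]
Choosing each $n_j$ large enough, we obtain a scheme along which
\[
\liminf_j\frac{1}{n_j\eta_j^d}\log\PP[r_{n_j}(x)\in U]\ge-\kappa>-\infty.
\]
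But $R=\infty$ on the closure of $U$ by Step 1. This contradicts the upper bound of the LDP. $\blacksquare$

\subsubsection{Proof of Part (iv)}
By Proposition \ref{pU}(i), $K$ is nonnegative. Take $(e_j)$ from Proposition \ref{pcone}, and fix $v$ and $\alpha>0$ such that $\Psi(0,v)<-\alpha$. For each $j$ choose $u_j\in\cD$ with $\ps{u_j}{e_j}>0$. After multiplying $u_j$ by a small constant, we have $\Psi(u_j,v)<-\alpha$ by convexity. The half-space
\[
V_j=\{s:\ps{u_j}s\ge|v|+j\|u_j\|\}
\]
is contained in $H_{(u_j,v)}\cap\{\|s\|\ge j\}$. Thus $V=\bigcup_jV_j$ is closed, and $J\ge\alpha$ on $V$.

Choose $k_0>0$ and a bounded set $D\subset\{z:K(z)\ge k_0,\ \|z\|\ge k_0\}$ with $\lambda(D)>0$. Choose increasing integers $n_j$ such that
\begin{equation}\label{nj}
\frac{k_0}{\|K\|_\infty}n_j^3\ps{u_j}{e_j}-n_j^2\|u_j\|\ge|v|+j\|u_j\|.
\end{equation}
Let $B_j$ be the unit ball centered at $n_j^4e_j$. Let $p$ be the mixture of the uniform densities on the $B_j$, with weights proportional to $n_j^{-6}$; it has a finite first moment. Let $B\subset\R^d$ be the ball of volume $1/g(x)$ centered at $x$, and $\pi(t)=\min(\|t-x\|,1)$. The new model has the density
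\[
\hat f(t,y)=\mathbf 1_B(t)\left[(1-\pi(t))f(x,y)+\pi(t)g(x)p(y)\right].
\]
Its response is integrable and $\hat f(x,\cdot)=f(x,\cdot)$. The functions $\hat f_\varphi$ are bounded and continuous at $x$, so (H2) holds. For $u\in\cD$, $\ps uy$ is bounded above on $\bigcup_jB_j$, by Proposition \ref{pcone}. Since $\hat f(t,y)\le f(x,y)+g(x)p(y)$ and $K\geq 0$, we get $\sup_h\Psi_h(u,0)<\infty$ in the new model. So (U) holds.

Take $h_n=n^{-1/(2d)}$ and $n=n_j$, and consider the event
\[
X_1\in x-h_nD,\qquad Y_1\in B_j,\qquad\|Y_i\|\le n^2\quad(2\le i\le n).
\]
For large $j$, its probability is at least $c\,h_n^{d+1}n^{-6}(1-\E\|Y\|/n)$, with $c>0$ independent of $j$. On this event $\|r_n(x)-\omega n^4e_j\|\le n^2$, where $\omega\ge k_0/(n\|K\|_\infty)$ is the normalized weight of $Y_1$. By \eqref{nj}, $r_n(x)\in V_j$. As $nh_n^d=\sqrt n$, we conclude that
\[
\limsup_n\frac1{nh_n^d}\log\PP[r_n(x)\in V]=0.
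\]
If an LDP held with a rate function $R$, Part (ii) applied to small closed balls would give $R\ge J$. This upper limit would then be at most $-\alpha$, a contradiction. $\blacksquare$

\subsection{Proof of Theorem \ref{t3}}

Put $b_{n,i}=(h_n/h_i)^d$, $\xi_{n,i}=b_{n,i}K((x-X_i)/h_i)(Y_i,1)$ and $\nu_n=nh_n^d$, so that $Z_n=\tilde r_n(x)$. By regular variation, $b_{n,\lceil nt\rceil}\to t^{ad}$ for $t\in(0,1]$, and $\max_{i\le n}b_{n,i}\to1$ \cite[Theorem 1.5.3]{BGT}.

Let $\tilde\sigma$ be the image of $t^{-ad}dt\,\sigma(dk)$ on $(0,1]\times\R^*$ under $(t,k)\mapsto t^{ad}k$. It satisfies \eqref{sig}. It is finite if and only if $\sigma$ is, and it charges $(-\infty,0)$ if and only if $\sigma$ does. Replacing $\sigma$ by $\tilde\sigma$ therefore turns $\Psi$ and $J$ into $\tilde\Psi_a$ and $\tilde J_a$, and leaves $C$ unchanged. Denote by $\tilde\rho$ and $\tilde\cD$ the corresponding measure and domain. By convexity $\tilde\Psi_a\le\Psi$, so $\cD\subset\tilde\cD$. If $u\in\tilde\cD$, then $t^{ad}u\in\cD$ for almost all $t$, so $\theta\tilde\cD\subset\cD$ for $\theta\in(0,1)$. Hence $\cK$ is unchanged too.

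By Lemma \ref{lconv}, $c=\sup_i\int\|\xi\|d\rho_{h_i}$ is finite, and $\E\|\xi_{n,i}\|\le ch_n^d$. For $F\in\mathcal F$,
\[
\frac1{\nu_n}\sum_{i=1}^n\E F(\xi_{n,i})=\frac1n\sum_{i=1}^nb_{n,i}^{-1}\int F(b_{n,i}\xi)\,\rho_{h_i}(d\xi).
\]
The function $F(b\xi)/(b\|\xi\|)$ is bounded, and jointly continuous in $b>0$ and $\xi\ne0$. So the terms of the last sum are uniformly bounded and, by Lemma \ref{lconv}, the term of index $\lceil nt\rceil$ tends to $t^{-ad}\int F(t^{ad}\xi)d\rho$. Dominated convergence gives \eqref{array} with $\tilde\rho$.

Finally, let $u\in\tilde\cD$ and $0<\theta<\theta'<1$. For large $n$, $b_{n,i}\theta\le\theta'$ for all $i\le n$. By convexity and (U$'$),
\[
\Psi^{(n)}(\theta u,0)=\frac1n\sum_{i=1}^nb_{n,i}^{-1}\Psi_{h_i}(b_{n,i}\theta u,0)\le\frac\theta{\theta'}\sup_i\Psi_{h_i}(\theta'u,0)<\infty.
\]
The theorem follows from Lemmas \ref{llow} and \ref{lup} and Proposition \ref{pPsi}(iv), applied with $\tilde\sigma$. $\blacksquare$

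\subsection{Proof of Propositions \ref{pPsi} and \ref{pcone}}

\subsubsection{Proof of Proposition \ref{pPsi}}
(i) Convexity is clear. Since $e^{\ps w\xi}-1\ge-\|w\|\|\xi\|$, Fatou's lemma gives lower semicontinuity. For fixed $k$, apply Jensen's inequality to the probability $\mu/g(x)$, whose mean is $r(x)$. This gives the first inequality in \eqref{jensen}; it is strict for $u\ne0$ because $\mu$ has a density. The second one follows from $e^b-1\ge b$ and \eqref{sig}. We also record that
\begin{equation}\label{growth}
\rho(\ps w\xi>0)>0\quad\Longrightarrow\quad\lim_{\tau\to\infty}\Psi(\tau w)=\infty,
\end{equation}
because the positive part of the integral grows exponentially and the negative part at most linearly.

\medskip\noindent
(ii) Let $s\in H_w$. As $J\ge0$, we may assume $\Psi(w)<0$. By \eqref{jensen}, $w'=(0,\ps u{r(x)}+v)$ has a negative last coordinate and $\Psi(w')\le\Psi(w)$. The segment $[w,w']$ then contains a vector $w''$ orthogonal to $(s,1)$, and $J(s)\ge-\Psi(w'')\ge-\Psi(w)$.

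If $J(s)>\alpha$, choose $u$ with $\Psi(u,-\ps us)<-\alpha$. The function $\Psi(u,\cdot)$ is finite and convex, hence continuous. Take $w=(u,\epsilon-\ps us)$ with $\epsilon>0$ small.

\medskip\noindent
(iii) Let $w_j\to w\ne0$ and $\Psi(\tau_jw_j)<-\beta<0$, with $\tau_j>0$. We must show that $\Theta(w)\le-\beta$. If $(\tau_j)$ has a bounded subsequence, this follows from (i). If $\tau_j\to\infty$, then for each $\tau>0$ convexity gives $\Psi(\tau w_j)\le0$ for large $j$, and so $\Psi(\tau w)\le0$. By \eqref{growth}, $\ps w\xi\le0$ for $\rho$-almost all $\xi$. The inequality is almost everywhere strict, since $\mu$ has a density. Hence $\Psi(\tau w)$ decreases to $-\rho(\R^{q+1})\le\inf\Psi<-\beta$.

\medskip\noindent
(iv) Suppose first that $\partial V$ is bounded. By (ii), this compact set is covered by finitely many $H_w$ with $\Psi(w)<-\alpha$. By \eqref{jensen}, none of them contains $r(x)$; also $J(r(x))=0$, so $r(x)\notin V$. For $s\in V$, the segment $[r(x),s]$ meets $\partial V$, hence one of these $H_w$. As the complement of $H_w$ is convex and contains $r(x)$, we get $s\in H_w$.

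Suppose now that (P) holds. The cone $\Gamma=\cK\times\R$ generated by the domain of $\Psi$ is then defined by finitely many linear inequalities \cite[Theorem 19.1]{Roc}. Choose $\beta$ with $\alpha<\beta<\inf_VJ$. By (iii),
\[
W=\{w:\|w\|=1,\ \Theta(w)\le-\beta\}
\]
is a compact subset of $\Gamma$. For $w\in W$, let $p_1,\dots,p_m$ be the vertices of the polytope $P=\Gamma\cap(w+[-1,1]^{q+1})$.

For $0<\epsilon<1$, the polytope $(1-\epsilon)w+\epsilon P$ is a neighbourhood of $w$ in $\Gamma$. Indeed, let $w'\in\Gamma$ be close to $w$. Then $w+(w'-w)/\epsilon$ satisfies the inequalities that are active at $w$ because $w'$ does. It satisfies the other ones, and lies in the cube, because it is close to $w$.

Choose $\tau,\delta>0$ such that $\Psi(\tau w)<-\alpha$ and $\Psi(\delta p_l)<\infty$ for all $l$. The vertex $(1-\epsilon)w+\epsilon p_l$ is a positive multiple of $(1-\epsilon')\tau w+\epsilon'\delta p_l$, where $\epsilon'\to0$ as $\epsilon\to0$. By convexity, we can fix $\epsilon$ so small that all these vertices satisfy $\Theta<-\alpha$.

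Cover $W$ by finitely many such polytopes, and let $w_1,\dots,w_N$ be all their vertices. If $s\in V$, then $J(s)>\beta$, so some $w\in W$ is orthogonal to $(s,1)$. As $w$ is a convex combination of the $w_l$, we have $\ps{w_l}{(s,1)}\ge0$ for some $l$, that is, $s\in H_{w_l}$. It remains to rescale each $w_l$ so that $\Psi(w_l)<-\alpha$. $\blacksquare$

\subsubsection{Proof of Proposition \ref{pcone}}
It suffices to find nonzero vectors $e_j$ and to normalize them.

Suppose first that $\cK$ is not closed, and take $u^*\in\overline\cK\setminus\cK$. We use the standard lexicographic separation. Start from $E_0=\R^q$. Given a subspace $E_{i-1}$ containing $u^*$, separate $u^*$ from the cone $\cK\cap E_{i-1}$. This gives a nonzero $b_i\in E_{i-1}$ such that $\ps u{b_i}\le0\le\ps{u^*}{b_i}$ for $u\in\cK\cap E_{i-1}$. Stop if $\ps{u^*}{b_i}>0$, and otherwise continue with $E_i=E_{i-1}\cap b_i^\perp$. Since $u^*\ne0$, the process stops at some $m\le q$.

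Put $e_j=\sum_{i\le m}j^{-i}b_i$. Then $\ps{u^*}{e_j}>0$, and the same holds for points of $\cK$ near $u^*$. For $u\in\cK$, the first nonzero number among the $\ps u{b_i}$, if there is one, is negative. So $\ps u{e_j}\le0$ for large $j$.

Suppose now that $\cK$ is closed, and let $E=\cK\cap(-\cK)$. Then $\cK=E+(\cK\cap E^\perp)$. The cone $\cK\cap E^\perp$ contains no line, so it is generated by a compact convex set $B=\{u\in\cK\cap E^\perp:\ps ub=1\}$, for some $b\in E^\perp$. Since (P) fails, $B$ has infinitely many extreme points. Choose extreme points $p_j$ with pairwise disjoint open neighbourhoods $N_j$.

The point $p_j$ is not in the convex hull of $B\setminus N_j$, which is compact. So some affine function is positive at $p_j$ and negative on $B\setminus N_j$. On $B$, it coincides with $\ps\cdot{e_j}$ for some $e_j\in E^\perp$. Then $\ps{p_j}{e_j}>0$, and each $u\in\cK$ satisfies $\ps u{e_j}>0$ for at most one $j$. $\blacksquare$

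\subsection{Proof of Propositions \ref{pJ} and \ref{pU}}

\subsubsection{Proof of Proposition \ref{pJ}}
(i) By \eqref{jensen}, $I(0,0)=-\inf\Psi=\kappa$. Restricting the supremum which defines $I(s,0)$ to $u=0$ gives $I(s,0)\ge\kappa$. The derivative of $\Psi(0,\cdot)$ at $0$ is $g(x)>0$, so $\kappa>0$.

\medskip\noindent
(ii) Clearly $0\le J\le\kappa$. As the supremum of the continuous functions $s\mapsto-\Psi(u,-\ps us)$, $u\in\cD$, the function $J$ is lower semicontinuous. Let $s_j\to s$ with $J(s_j)>\beta>0$. There are unit vectors $w_j\perp(s_j,1)$ with $\Theta(w_j)<-\beta$. By Proposition \ref{pPsi}(iii), a limit point $w\perp(s,1)$ satisfies $\Theta(w)\le-\beta$, so $J(s)\ge\beta$. Thus $J$ is continuous.

Taking $v=-\ps us$ in the definition of $I$ gives $I(st,t)\ge J(s)$ for all $t$. Conversely, suppose $J(s)<\infty$. The function $\phi(c)=\inf_u\Psi(u,c-\ps us)$ is convex, is at most $\Psi(0,c)<\infty$, and equals $-J(s)$ at $0$. So it is finite on $\R$ and has a subgradient $t$ at $0$. For all $(u,v)$ we then have
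\[
\Psi(u,v)\ge\phi(\ps us+v)\ge-J(s)+t(\ps us+v),
\]
which means that $I(st,t)\le J(s)$.

\medskip\noindent
(iii) If $K$ is signed, $\sigma$ charges both half-lines, so \eqref{growth} applies to every $w\ne0$. The closed convex set $\{\Psi\le0\}$ contains $0$ and no half-line issued from $0$, so it is compact. Hence $\kappa<\infty$, and the infimum defining $J(s)$ is attained at some $u$. If $u=0$, then $J(s)=0<\kappa$. If $u\ne0$, the strict inequality in \eqref{jensen} gives $J(s)<\kappa$.

\medskip\noindent
(iv) As $v\to-\infty$, $\Psi(0,v)$ decreases to $-g(x)\sigma(\R^*)$, which gives the value of $\kappa$. Let $s\notin C$, and choose $u$ such that $\sup_{y\in C}\ps uy<\ps us$. Then $\Psi(\tau u,-\tau\ps us)$ decreases to $-\kappa$ as $\tau\to\infty$, so $J(s)=\kappa$.

For $t>0$ take $w=(u,-\sup_{y\in C}\ps uy)$, and for $t<0$ take $w=(0,-1)$. In both cases $\ps w{(st,t)}>0$ and $\Psi(\tau w)\le0$ for all $\tau>0$. Hence $I(st,t)=\infty$. $\blacksquare$

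\subsubsection{Proof of Proposition \ref{pU}}
We use the identity $\Psi(u,v)=\int(e^{kv}M_x(ku)-g(x))\sigma(dk)$ and the convexity inequality
\begin{equation}\label{cvx}
M_t(ku)-g(t)\le\frac k{k'}M_t(k'u)\qquad\text{when }0<k/k'\le1.
\end{equation}
Let $k_+>0$ and $k_-\le0$ be the essential supremum and infimum of $K$. If $u\in\cD$, then $M_x(ku)<\infty$ for $\sigma$-almost all $k$. By convexity,
\begin{equation}\label{fin}
M_x(\theta k_\pm u)<\infty\qquad\text{for }u\in\cD,\ 0<\theta<1.
\end{equation}

\noindent
(i) The set $\cU$ is contained in the projection of the compact set $\{\Psi\le0\}$. By \eqref{fin} and \eqref{cvx}, $\cK$ is the set of $u$ such that $M_x(\epsilon u)+M_x(-\epsilon u)<\infty$ for some $\epsilon>0$. It is a symmetric convex cone, hence a subspace.

\medskip\noindent
(ii) The description of $\cK$ follows from \eqref{fin} and \eqref{cvx} in the same way. Let $u\in\cD$ and $0<\theta<1$. The convex function $k\mapsto\log M_x(ku)$ is finite on $[0,k_+)$, so its slopes on $[0,\theta k_+]$ are at most some constant $c$. Then $k\mapsto e^{-ck}M_x(ku)$ is nonincreasing on $[0,\theta k_+]$. Hence $\tau\mapsto\Psi(\tau\theta u,-\tau\theta c)$ is nonincreasing on $[0,1]$, and $\theta u\in\cU$.

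\medskip\noindent
(iii) Let $u\in\cD$ and $0<\theta<1$. Applying \eqref{fin} with a slightly larger $\theta$, and then \eqref{suff}, we get $\sup_tM_t(\theta k_\pm u)<\infty$. By \eqref{cvx}, there is a constant $c$, independent of $h$, such that
\[
\Psi_h(\theta u,0)=\int\left[M_{x-hz}(\theta K(z)u)-g(x-hz)\right]dz\le c\int|K(z)|\,dz.\qquad\blacksquare
\]

\begin{thebibliography}{99}
\bibitem{Bah} Bahadur, R.R. (1971). \emph{Some Limit Theorems in Statistics}. SIAM.
\bibitem{BGT} Bingham, N.H., Goldie, C.M. and Teugels, J.L. (1987). \emph{Regular Variation}. Cambridge University Press.
\bibitem{Che} Cherfi, M. (2011). Large deviations theorems in nonparametric regression on functional data. \emph{C. R. Math. Acad. Sci. Paris} 349, 583--585.
\bibitem{DZ} Dembo, A. and Zeitouni, O. (1998). \emph{Large Deviations Techniques and Applications}, 2nd ed. Springer.
\bibitem{Din} Dinwoodie, I.H. (1991). A note on the upper bound for i.i.d. large deviations. \emph{Ann. Probab.} 19, 1732--1736.
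\bibitem{Jou} Joutard, C. (2006). Sharp large deviations in nonparametric estimation. \emph{J. Nonparametr. Stat.} 18, 293--306.
\bibitem{Lou} Louani, D. (1999). Some large deviations limit theorems in conditional nonparametric statistics. \emph{Statistics} 33, 171--196.
\bibitem{LOM} Louani, D. and Ould Maouloud, S.M. (2011). Large deviation results for the nonparametric regression function estimator on functional data. arXiv:1111.5989.
\bibitem{MPT} Mokkadem, A., Pelletier, M. and Thiam, B. (2007). Large and moderate deviations principles for kernel estimators of the multivariate regression. arXiv:math/0703341.
\bibitem{Naj} Najim, J. (2002). A Cram\'er type theorem for weighted random variables. \emph{Electron. J. Probab.} 7, no.~4.
\bibitem{Roc} Rockafellar, R.T. (1970). \emph{Convex Analysis}. Princeton University Press.
\bibitem{Slb} Slaby, M. (1988). On the upper bound for large deviations of sums of i.i.d. random vectors. \emph{Ann. Probab.} 16, 978--990.
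\bibitem{Sla} Slaoui, Y. (2013). Large and moderate deviation principles for averaged stochastic approximation method for the estimation of a regression function. arXiv:1304.7678.
\bibitem{SW} Stein, E.M. and Weiss, G. (1971). \emph{Introduction to Fourier Analysis on Euclidean Spaces}. Princeton University Press.
\bibitem{Vys} Vysotsky, V. (2019). Contraction principle for trajectories of random walks and Cram\'er's theorem for kernel-weighted sums. arXiv:1909.00374.
\end{thebibliography}

\end{document}
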